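\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbf P}
\newcommand{\bC}{\overline{\C}}
\newcommand{\Fam}{\operatorname{Fam}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\KSeg}{K^{\mathrm{Seg}}}

\begin{document}

\title{Arrays and outer products in infinite loop space theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Elmendorf and Mandell that the
$K$-theory of small permutative categories is a simplicially enriched
multifunctor to symmetric spectra. The $n$-th space of our spectrum is
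built from finite $n$-dimensional arrays of objects, and a multilinear
functor acts by the outer product of arrays. The construction lands in
symmetric spectra in one step, and the multifunctor identities become
identities for the concatenation of words.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of the theorem on which Elmendorf and
Mandell base their account of multiplicative $K$-theory
\cite[Theorem 1.1]{EM06}. The theorem implies that any structure on
permutative categories described by a multicategory, such as a ring,
module, or algebra structure, is inherited by their $K$-theory spectra.
We prove it in Sections~\ref{secperm}--\ref{secmulti}, in the following
form.

\begin{theorem}\label{main}
Small permutative categories and multilinear functors form a
multicategory $\PP$ enriched over small categories. There is a
simplicially enriched multifunctor $K$ from $\PP$ to symmetric spectra
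whose underlying functor is connected to Segal's $K$-theory functor by a
natural chain of level equivalences.
\end{theorem}

As in \cite{EM06}, multifunctors preserve the symmetric group actions
strictly, and naturality refers to the strong maps of permutative
categories, on which Segal's functor is defined.

An object in Segal's construction records a \emph{sum} for every subset
of a finite set. Multiplying two such objects supplies sums only for the
rectangular subsets of the product. Elmendorf and Mandell deal with this
by introducing coherent systems of sums indexed on rectangles of every
dimension, together with a new multicategory to hold these systems. We
record only the \emph{summands}, and let addition enter through the
morphisms. The product of two families $(c_j)_{j\in J}$ and
$(d_l)_{l\in L}$ under a bilinear functor $f$ is then the family
$(f(c_j,d_l))$ indexed on $J\times L$, and no entries are missing.

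The remaining difficulty is symmetry. If families are ordered lists, one
has to order $J\times L$, and no choice treats the two factors alike. We
therefore take the index sets in level $n$ of the spectrum to be finite
subsets of $\omega^n$, where $\omega=\{0,1,2,\dots\}$. If
$J\subset\omega^m$ and $L\subset\omega^n$, then $J\times L$ and
$L\times J$ are subsets of $\omega^{m+n}$ that differ by a block
permutation of the coordinates. This is exactly the permutation that
occurs in the symmetry of the smash product of symmetric spectra.

The proof thus needs no multi-indexed coherent systems, no intermediate
multicategory, and no tensor product of multicategories. Its only
multilinear coherence argument is Lemma~\ref{key}, which shows both that
outer products are functorial and that $\PP$ is closed under composition.
We use no result of \cite{EM06} or \cite{EM09}.

The earlier proofs of Theorem~\ref{main} that we know all pass through an
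intermediate multicategory. In \cite{EM06} its objects are symmetric
functors, replaced by $\mathcal G_*$-categories in the published version.
In \cite{EM09}, Elmendorf and Mandell embed $\PP$ in the symmetric
monoidal category of based multicategories and show that the passage to
$\mathcal G_*$-categories is representable. Johnson and Yau give a fully
detailed account in \cite[Part III]{JY}. Other multiplicative machines
prove different statements: that of Gepner, Groth, and Nikolaus
\cite{GGN} is $\infty$-categorical, and the equivariant multifunctor of
Guillou, May, Merling, and Osorno \cite{GMMO} is not symmetric.

The ingredients of our construction have precedents. The category of
families is the free permutative category on the underlying multicategory
\cite{EM09}. Its labelled version is a form of Street's rectification of
lax functors \cite{Street}, which has long been used in this subject
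\cite{May09,Thomason}. Outer products of ordered lists appear in work of
Elmendorf \cite{Elm} and of Johnson and Yau \cite{JYfree}, where they give
a non-symmetric multifunctor. The device of indexing level $n$ on
$\omega^n$ is taken from Schwede \cite{Schwede}, who uses it to obtain
global equivariant spectra. The induction in Lemma~\ref{key} follows the
proof of \cite[Theorem 1.1]{EM09}. What appears to be new is the
observation that Schwede's indexing makes the outer product strictly
symmetric, and that this proves the theorem.

Section~\ref{secmult} fixes conventions. Section~\ref{secperm} constructs
outer products and shows that $\PP$ is a multicategory. In
Section~\ref{secK} we define $K$ and compare it with Segal's functor, and
in Section~\ref{secmulti} we show that it is a multifunctor. The 2004
preprint of \cite{EM06} omits a unit condition that is now a standard part
of the definition of $\PP$. Section~\ref{secunit} covers that version as
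well, by removing all of the unit conditions.

\section{Multicategories and Symmetric Spectra}\label{secmult}

A \textbf{multicategory} $\mathbf M$ has objects, sets of $k$-morphisms
$\mathbf M_k(a_1,\dots,a_k;b)$ for $k\ge0$, identity $1$-morphisms,
permutation maps
\[
\sigma^*\colon\mathbf M_k(a_1,\dots,a_k;b)\to
\mathbf M_k(a_{\sigma(1)},\dots,a_{\sigma(k)};b)
\]
forming a right action of $\Sigma_k$, and a multiproduct
$\Gamma(g;f_1,\dots,f_n)$. These obey the associativity, unit, and
equivariance axioms for an operad. A \textbf{multifunctor} preserves all
of this structure. In the enriched versions, the $k$-morphisms form
categories or simplicial sets, and the nerve $N$ turns the first kind of
enrichment into the second. For example, small categories form a
multicategory enriched over categories, with the functors
$\C_1\times\dots\times\C_k\to\D$ as $k$-morphisms.

For a based set $A$, let $A^\circ$ be the complement of the basepoint. Let
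$S^1=\Delta[1]/\partial\Delta[1]$, with $(S^1_q)^\circ=\{1,\dots,q\}$
ordered in the usual way. Its $n$-th smash power $S^n$ has
$(S^n_q)^\circ=\{1,\dots,q\}^n$. A \textbf{symmetric spectrum} $X$
consists of based simplicial sets $X(n)$ with $\Sigma_n$-actions and
structure maps $X(n)\wedge S^1\to X(n+1)$ whose $m$-fold iterates are
$(\Sigma_n\times\Sigma_m)$-equivariant.

Symmetric spectra form a simplicially enriched multicategory under the
smash product \cite[\S2.2]{HSS}. By the universal property of that
product, a map from a simplicial set $Z$ to the simplicial set of
$k$-morphisms $(X_1,\dots,X_k)\to Y$ is a collection of based maps
\[
F\colon Z_+\wedge X_1(n_1)\wedge\dots\wedge X_k(n_k)\to Y(n_1+\dots+n_k)
\]
with the following two properties.
\begin{enumerate}
\item[(a)] $F$ is $(\Sigma_{n_1}\times\dots\times\Sigma_{n_k})$-equivariant.
\item[(b)] Applying the structure map of $X_i$ and then $F$ is the same as
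applying $F$, then the structure map of $Y$, and then the permutation that
moves the last letter to position $n_1+\dots+n_i+1$ and keeps the others
in order.
\end{enumerate}
The multiproduct is substitution. The value of $\sigma^*F$ at
$(x_{\sigma(1)},\dots,x_{\sigma(k)})$ is obtained from
$F(x_1,\dots,x_k)$ by the permutation that puts the $k$ blocks in the
order $\sigma(1),\dots,\sigma(k)$.

Theorem~\ref{main} uses two standard facts from homotopy theory. A functor
that has an adjoint induces a weak equivalence of nerves, and a degreewise
weak equivalence of bisimplicial sets induces a weak equivalence of
diagonals.

\section{The Multicategory of Multilinear Functors}\label{secperm}

In this section we recall the definition of $\PP$, extend multilinear
functors to finite families of objects, and deduce that $\PP$ is a
multicategory.

A \textbf{permutative category} $(\C,\oplus,0,\gamma)$ is a symmetric
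monoidal category that is strictly associative and strictly unital; ours
are always small. By the coherence theorem \cite[XI.1]{MacLane}, the sums
of a finite family $(c_j)_{j\in J}$ taken in different orders are related
by canonical isomorphisms, and these are closed under sums and
composition. We write $\bigoplus_{j\in J}c_j$ and suppress these
isomorphisms. Formally, a morphism out of $\bigoplus_{j\in J}c_j$ is a
choice of morphism for each ordering of $J$, compatible with the canonical
isomorphisms. Reindexing such morphisms along bijections of index sets is
then strictly functorial.

\begin{definition}\label{lax}
A \textbf{lax map} $f\colon\C\to\D$ is a functor with $f(0)=0$, together
with a natural map $\delta\colon f(c)\oplus f(c')\to f(c\oplus c')$ that
is the identity when $c$ or $c'$ is $0$ and satisfies
\[
\delta\circ(\delta\oplus1)=\delta\circ(1\oplus\delta),\qquad
\delta\circ\gamma=f(\gamma)\circ\delta.
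\]
It is \textbf{strong} if $\delta$ is invertible and \textbf{strict} if
$\delta$ is the identity. A \textbf{transformation} of lax maps is a
natural transformation $\theta$ with
$\theta\circ\delta=\delta\circ(\theta\oplus\theta)$ and $\theta_0=\id_0$.
These form the usual $2$-category, in which $gf$ has structure map
$g(\delta^f)\circ\delta^g$.
\end{definition}

\begin{definition}\label{klin}
A \textbf{$k$-linear functor} is a functor
$f\colon\C_1\times\dots\times\C_k\to\D$ together with maps
$\delta_i\colon f(c_i)\oplus f(c_i')\to f(c_i\oplus c_i')$ for
$1\le i\le k$, natural in all variables, that satisfy the conditions
below. Variables held fixed are left out of the notation.
\begin{enumerate}
\item $(f,\delta_i)$ is a lax map in the $i$-th variable.
\item When the $j$-th variable is $0$, the functor $f$ of the remaining
variables is constant at $0$, and $\delta_i=\id$ for $i\ne j$.
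\item For $i\ne j$, we have
$\delta_j\circ(\delta_i\oplus\delta_i)
=\delta_i\circ(\delta_j\oplus\delta_j)\circ(1\oplus\gamma\oplus1)$ as maps
\[
f(a,b)\oplus f(a',b)\oplus f(a,b')\oplus f(a',b')\to f(a\oplus a',b\oplus b'),
\]
where $a,a'$ lie in $\C_i$ and $b,b'$ in $\C_j$.
\end{enumerate}
These are the objects of the category $\PP_k(\C_1,\dots,\C_k;\D)$. Its
morphisms are the natural transformations that are transformations of lax
maps in each variable. In particular $\PP_0(\,;\D)=\D$.

The group $\Sigma_k$ acts by renaming variables. The multiproduct is
$\Gamma(g;f_1,\dots,f_n)=g\circ(f_1\times\dots\times f_n)$, on functors
and on natural transformations. In each variable this functor is a
composite of two lax maps, and we give it the composite structure map.
\end{definition}

\begin{construction}
A \textbf{family} in $\C$ is a pair $(J,c)$ consisting of a finite set $J$
and objects $c_j$ for $j\in J$. A morphism $(u,\phi)\colon(J,c)\to(L,d)$
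consists of a function $u\colon J\to L$ and \textbf{components}
\[
\phi_l\colon\bigoplus_{u(j)=l}c_j\to d_l\qquad(l\in L).
\]
The composite $(v,\psi)\circ(u,\phi)$ has index function $vu$ and
components $\psi_m\circ\bigoplus_{v(l)=m}\phi_l$. This defines a (large)
category $\Fam\C$.

For a lax map $f$, iterating $\delta$ gives natural maps
\[
\delta\colon\bigoplus_{j\in J}f(c_j)\to f\Bigl(\bigoplus_{j\in J}c_j\Bigr),
\]
which are identities when $|J|\le1$. By Definition~\ref{lax}, they do not
depend on the bracketing, and they are compatible with adjacent
transpositions and hence with all reorderings. They are therefore
\textbf{transitive}: for a partition of $J$ into possibly empty blocks,
$\delta$ may be applied first within the blocks and then across them.
Naturality and transitivity show that
\[
f_*(J,c)=(J,fc),\qquad f_*(u,\phi)=\bigl(u,(f(\phi_l)\circ\delta)_l\bigr)
\]
defines a functor $\Fam\C\to\Fam\D$. By induction on $|J|$, the iterated
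$\delta$ of a composite is $g(\delta^f)\circ\delta^g$, and transformations
commute with the iterated $\delta$. Hence $(gf)_*=g_*f_*$, and a
transformation $\theta$ induces a natural transformation $\theta_*$ with
identity index function and components $\theta_{c_j}$.
\end{construction}

Now suppose that $f$ and the $\delta_i$ satisfy conditions (1) and (2) of
Definition~\ref{klin}. The \textbf{outer product} of families
$x_i=(J_i,c_i)$ in $\C_i$ is the family
\[
f_*(x_1,\dots,x_k)=\Bigl(J_1\times\dots\times J_k,\
\bigl(f(c_{1,j_1},\dots,c_{k,j_k})\bigr)_{(j_1,\dots,j_k)}\Bigr).
\]
If we fix every family but $x_i$, this is a disjoint union, indexed on
$\prod_{m\ne i}J_m$, of images of $x_i$ under lax maps. It is thus a
functor of $x_i$, which we call the $i$-th \textbf{partial functor}.

\begin{lemma}\label{key}
The partial functors are the restrictions of a (necessarily unique)
functor $f_*\colon\Fam\C_1\times\dots\times\Fam\C_k\to\Fam\D$ if and only
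if condition \textup{(3)} of Definition~\ref{klin} holds.
\end{lemma}

\begin{proof}
Partial functors assemble to a functor on a product exactly when they
commute in pairs. Fix $i\ne j$. For families $(a_r)_{r\in R}$ in $\C_i$
and $(b_s)_{s\in S}$ in $\C_j$, with sums $a$ and $b$, consider the square
\begin{equation}\label{square}
\begin{CD}
\bigoplus_{r,s}f(a_r,b_s) @>{\bigoplus_r\delta_j}>> \bigoplus_r f(a_r,b)\\
@V{\bigoplus_s\delta_i}VV @VV{\delta_i}V\\
\bigoplus_s f(a,b_s) @>>{\delta_j}> f(a,b).
\end{CD}
\end{equation}
Apply a morphism $(u,\phi)$ in the $i$-th variable and a morphism
$(v,\psi)$ in the $j$-th, in either order. Both composites have index
function $u\times v$. By naturality of $\delta_i$ and $\delta_j$, their
components at $(l,m)$ are the two paths around \eqref{square} for
$R=u^{-1}(l)$ and $S=v^{-1}(m)$, followed by $f(\phi_l,\psi_m)$. We may in
particular take $u$ and $v$ to be maps to a point, with components $\id_a$
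and $\id_b$. So the partial functors commute if and only if all the
squares \eqref{square} do.

Condition (3) is the case $|R|=|S|=2$. We deduce the other cases from it
by induction on $|R|+|S|$. If $R$ or $S$ is empty, both paths are $\id_0$
by condition (2). If $R$ or $S$ has one element, the two paths are the
same. In the remaining cases we may assume by symmetry that $|R|\ge3$.
Split $R$ into nonempty parts $R'$ and $R''$, with sums $a'$ and $a''$. By
transitivity and the cases $(R',S)$ and $(R'',S)$, the upper path equals
\begin{multline*}
\bigoplus_{r,s}f(a_r,b_s)\longrightarrow
\bigoplus_sf(a',b_s)\oplus\bigoplus_sf(a'',b_s)\\
\xrightarrow{\ \delta_j\oplus\delta_j\ }f(a',b)\oplus f(a'',b)
\xrightarrow{\ \delta_i\ }f(a,b),
\end{multline*}
where the first arrow applies $\delta_i$ over $R'$ and over $R''$. By the
case of the two-member family $(a',a'')$ and $S$, the last two arrows can
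be replaced with $\bigoplus_s\delta_i$ followed by $\delta_j$. By
transitivity, the result is the lower path.
\end{proof}

The functor $f_*$ is \textbf{computed index by index}, since the partial
functors are. That is, its value on morphisms $(u_i,\phi_i)$ has index
function $\prod u_i$, and the component at $(l_1,\dots,l_k)$ depends only
on the components $\phi_{i,l_i}$ and the families that they connect. In
particular, $f_*$ commutes with reindexing along bijections in each
variable. A morphism $\theta\colon f\to g$ in $\PP_k$, applied to each
entry, gives a map $f_*\to g_*$ that is natural in each variable and hence
natural. We obtain a functor
\begin{equation}\label{outer}
\PP_k(\C_1,\dots,\C_k;\D)\times\Fam\C_1\times\dots\times\Fam\C_k\to\Fam\D.
\end{equation}
For $k=0$ it sends an object of $\D$ to the corresponding one-member
family.

\begin{theorem}\label{pmult}
$\PP$ is a multicategory enriched over small categories. The functors
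\eqref{outer} satisfy
\begin{align*}
\Gamma(g;f_1,\dots,f_n)_*&=g_*\circ(f_{1*}\times\dots\times f_{n*}),\\
(\sigma^*f)_*(x_{\sigma(1)},\dots,x_{\sigma(k)})&=f_*(x_1,\dots,x_k)
\end{align*}
on objects and morphisms in all arguments, after reindexing by
concatenation of tuples in the first formula and by permutation of the
factors of $\prod J_i$ in the second.
\end{theorem}

\begin{proof}
We first show that $h=\Gamma(g;f_1,\dots,f_n)$ is multilinear. Its
structure maps are natural in all variables, and (1) holds by
construction. For (2), let some variable of $f_m$ be $0$. Then $f_m$ is
constant at $0$, and so is $h$. The structure map of $h$ in another
variable, belonging to $f_j$, has the form $g(\delta^{f_j})\circ\delta^g_j$.
If $j\ne m$, both factors are identities by (2) for $g$. If $j=m$, they are
identities by (2) for $f_m$ and because $\delta^g_j$ is evaluated at
$(0,0)$. Next, since $(-)_*$ preserves composites of lax maps, the partial
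functors of $h$ are those of the functor
$g_*\circ(f_{1*}\times\dots\times f_{n*})$. Lemma~\ref{key} now gives both
(3) and the first formula.

Suppose given morphisms $\psi\colon g\to g'$ and
$\theta_m\colon f_m\to f_m'$, and fix all variables but one, belonging to
$f_j$. Substituting the $\theta_m$ with $m\ne j$ into $\psi$ gives a
transformation of lax maps in the $j$-th slot of $g$, because $\delta_j^g$
is natural in the other slots and (2) holds for $g$. Its horizontal
composite with $\theta_j$ is $\Gamma(\psi;\theta_1,\dots,\theta_n)$ in the
chosen variable. So $\Gamma(\psi;\theta_1,\dots,\theta_n)$ is a morphism
of multilinear functors. The first formula holds for such morphisms
because they act entry by entry.

The multicategory axioms hold for the underlying functors and natural
transformations, since they hold for small categories. They hold for the
$\delta_i$ because composition of lax maps is associative and unital and
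permutations only rename variables. For the same reason $\sigma^*f$ has
the same partial functors as $f$, which gives the second formula.
\end{proof}

\section{The $K$-Theory of Arrays}\label{secK}

In this section we recall Segal's spectrum, define ours, and show that the
two are equivalent. Both are instances of one recipe.

\begin{construction}\label{recipe}
A \textbf{$\Gamma$-category} is a functor $X$ from finite based sets to
small categories that takes a point to the trivial category. For a
simplicial finite based set $T$, let $NX(T)$ be the diagonal of
$[q]\mapsto NX(T_q)$, a based simplicial set.

Suppose given $\Gamma$-categories $X_n$ with $\Sigma_n$-actions, and maps
$\iota\colon X_n\to X_{n+1}$ whose iterates $X_n\to X_{n+m}$ are
$(\Sigma_n\times\Sigma_m)$-equivariant, with $\Sigma_m$ acting trivially on
the source. Then the simplicial sets $NX_n(S^n)$ form a symmetric
spectrum. The group $\Sigma_n$ acts on $X_n$ and $S^n$ simultaneously. The
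structure map takes a pair of $q$-simplices $(x,t)$ to the image of
$\iota x$ under the map induced by $S^n_q\to S^{n+1}_q$,
$a\mapsto a\wedge t$.
\end{construction}

\begin{construction}[Segal \cite{Segal}, May \cite{May78}]
An object $y$ of $\bC(A)$ consists of objects $y_S$ of $\C$ for
$S\subset A^\circ$ and isomorphisms
$\rho\colon y_S\oplus y_T\to y_{S\cup T}$ for disjoint $S$ and $T$. We
require that $y_\emptyset=0$, that $\rho$ be the identity when $S$ or $T$
is empty, and that
$\rho\circ(\rho\oplus1)=\rho\circ(1\oplus\rho)$ and $\rho\circ\gamma=\rho$.
A morphism is a system of maps $y_S\to y'_S$ that commutes with the $\rho$
and is the identity for $S=\emptyset$. A based map $\alpha$ acts by
$(\alpha_*y)_S=y_{\alpha^{-1}S}$. A strong map $f$ takes $y$ to the system
$fy$ of objects $f(y_S)$ and isomorphisms $f(\rho)\circ\delta$. Segal's
spectrum $\KSeg\C$ is given by Construction~\ref{recipe} with $X_n=\bC$,
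trivial actions, and $\iota=\id$.
\end{construction}

The functor
\[
e\colon\bC(A)\to\C^{A^\circ},\qquad e(y)=(y_{\{a\}})_{a\in A^\circ},
\]
is an equivalence of categories. It is fully faithful because the $\rho$
identify $y_S$ with $\bigoplus_{a\in S}y_{\{a\}}$. It is surjective on
objects because the sums $\bigoplus_{a\in S}d_a$, with the canonical
isomorphisms, form an object with any prescribed values $d_a$ on
singletons.

\begin{construction}
An \textbf{$n$-array} in $\C$ labelled in $A$ is a triple
$x=(J,c,\lambda)$, where $J$ is a finite subset of $\omega^n$, $(J,c)$ is a
family in $\C$, and $\lambda\colon J\to A^\circ$ is a function. A morphism
of arrays is a morphism of families $(u,\phi)$ that preserves labels:
$\lambda'u=\lambda$. This defines a small category $W_n(\C;A)$.

A based map $\alpha\colon A\to B$ acts by discarding the indices $j$ for
which $\alpha\lambda(j)$ is the basepoint and labelling the others by
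$\alpha\lambda$. Since an index function $u$ preserves labels, it
restricts to the surviving indices, and its fibers over them are
unchanged. We can therefore keep the corresponding components of $\phi$.
This makes $W_n(\C;-)$ a $\Gamma$-category, based at the empty array.

Let $\Sigma_n$ act on $W_n(\C;-)$ by reindexing along permutations of the
coordinates of $\omega^n$, and let $\iota$ reindex along $j\mapsto(j,0)$.
Since $\Sigma_m$ fixes $(0,\dots,0)\in\omega^m$,
Construction~\ref{recipe} applies. A lax map $f$ acts by $f_*$, keeping
indices and labels, and commutes with all of this structure.
\end{construction}

\begin{definition}
$K\C$ is the resulting symmetric spectrum, with $K\C(n)=NW_n(\C;S^n)$.
\end{definition}

\begin{theorem}\label{compare}
There are level equivalences of symmetric spectra
\[
K\C\longleftarrow M\C\longrightarrow\KSeg\C,
\]
natural with respect to strong maps.
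\end{theorem}

\begin{proof}
Adding up entries defines a functor $s\colon W_n(\C;A)\to\bC(A)$, with
\[
s(J,c,\lambda)_S=\bigoplus_{\lambda(j)\in S}c_j,\qquad
s(u,\phi)_S=\bigoplus_{\lambda'(l)\in S}\phi_l.
\]
Here the sums are taken in lexicographic order, and the $\rho$ are the
canonical isomorphisms.

Suppose that there is an injection $\nu\colon A^\circ\to\omega^n$. This is
so for $A=S^n_q$ and all $n$ and $q$; when $n=0$, both $A^\circ$ and
$\omega^n$ are points. For $d$ in $\C^{A^\circ}$, let $r(d)$ be the array
that has, for each $a\in A^\circ$, the entry $d_a$ with label $a$ at the
index $\nu(a)$. A morphism $x\to r(d)$ has only one possible index
function, so it amounts to a choice of maps
$\bigoplus_{\lambda(j)=a}c_j\to d_a$. Thus $r$ is right adjoint to $es$.
Since $e$ is an equivalence, $s$ induces a weak equivalence of nerves.

Because $s$ uses an ordering, it is not $\Sigma_n$-equivariant. We correct
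this by passing to the comma category $M_n(A)$ of triples $(x,y,\eta)$,
where $x$ is in $W_n(\C;A)$, $y$ is in $\bC(A)$, and $\eta\colon s(x)\to y$
is a morphism. Such an $\eta$ is a system of maps
\[
\eta_S\colon\bigoplus_{\lambda(j)\in S}c_j\to y_S
\]
compatible with the $\rho$, and this description involves no ordering. We
may therefore let $\Sigma_n$ and $\iota$ act by reindexing $x$ and $\eta$
while leaving $y$ fixed. A based map $\alpha$ and a strong map $f$ send
$(x,y,\eta)$ to
\[
\bigl(\alpha_*x,\ \alpha_*y,\ (\eta_{\alpha^{-1}S})_S\bigr)
\qquad\text{and}\qquad
\bigl(f_*x,\ fy,\ (f(\eta_S)\circ\delta)_S\bigr).
\]
The second formula defines a functor on triples by naturality and
transitivity of $\delta$. Construction~\ref{recipe} now gives a symmetric
spectrum $M\C$. The projections
\[
W_n(\C;A)\xleftarrow{\ p_1\ }M_n(A)\xrightarrow{\ p_2\ }\bC(A)
\]
commute with all of the structure, so they induce natural maps of
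symmetric spectra.

The functor $p_1$ has the left adjoint $x\mapsto(x,s(x),\id)$, and the
composite of this adjoint with $p_2$ is $s$. Hence $p_1$ and $p_2$ both
induce weak equivalences of nerves when $A=S^n_q$. Passing to diagonals
proves the theorem.
\end{proof}

\begin{remark}
If the $\rho$ are not required to be invertible, then Segal's construction
is functorial in all lax maps. The functor $e$ is then no longer an
equivalence, but $d\mapsto(\bigoplus_{a\in S}d_a)_S$ is left adjoint to it.
The same proof therefore compares $K$ with this variant, naturally in all
lax maps.
\end{remark}

\section{From Multilinear Functors to Maps of Spectra}\label{secmulti}

We now apply the outer product to arrays.

\begin{theorem}\label{multi}
$K$ extends to a simplicially enriched multifunctor from $\PP$ to
symmetric spectra.
\end{theorem}

\begin{proof}
Let $x_i=(J_i,c_i,\lambda_i)$ be an $n_i$-array in $\C_i$ labelled in
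$A_i$, and put $n=n_1+\dots+n_k$. The outer product $f_*(x_1,\dots,x_k)$ is
indexed on the subset $J_1\times\dots\times J_k$ of $\omega^n$. Give the
index $(j_1,\dots,j_k)$ the label
$\lambda_1(j_1)\wedge\dots\wedge\lambda_k(j_k)$. A product of
label-preserving functions preserves labels, so \eqref{outer} yields a
functor
\[
\PP_k(\C_1,\dots,\C_k;\D)\times\prod_{i=1}^kW_{n_i}(\C_i;A_i)
\to W_n(\D;A_1\wedge\dots\wedge A_k).
\]
It is natural in the $A_i$. Indeed, $(j_1,\dots,j_k)$ survives
$\alpha_1\wedge\dots\wedge\alpha_k$ exactly when each $j_i$ survives
$\alpha_i$, and $f_*$ is computed index by index. It is constant at the
empty array when some $x_i$ is empty. Taking $A_i=S^{n_i}_q$ and passing to
nerves and diagonals, we get based maps
\[
N\PP_k(\C_1,\dots,\C_k;\D)_+\wedge K\C_1(n_1)\wedge\dots\wedge K\C_k(n_k)
\to K\D(n).
\]

We must verify (a) and (b) of Section~\ref{secmult}, and compatibility
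with the multiproduct, the symmetric group actions, and the units. We
check each as an equality of functors, before taking nerves. By
Theorem~\ref{pmult}, and because outer products commute with reindexing,
the two sides of each equality are the same family, or morphism of
families, indexed on $\prod J_i$. It remains only to compare the position
and label that the two sides assign to each index.

Combine a position in $\omega^n$ and a label in
$(S^n_q)^\circ=\{1,\dots,q\}^n$ into a single word of length $n$ in the
alphabet $\omega\times\{1,\dots,q\}$. In these terms, $\Sigma_n$ permutes
the letters, the structure map at $t\in(S^1_q)^\circ$ appends the letter
$(0,t)$, and the outer product sends words $w_1,\dots,w_k$ to their
concatenation $w_1\cdots w_k$. The verifications are now as follows.
\begin{enumerate}
\item Permuting the letters within each $w_i$ commutes with concatenation.
This is (a).
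\item Applying the structure map in the $i$-th variable before the product
gives the word $w_1\cdots w_i\,(0,t)\,w_{i+1}\cdots w_k$. Applying it after
the product gives $w_1\cdots w_k\,(0,t)$. These differ by the permutation
specified in (b). If $t$ is the basepoint, both sides give the empty
array.
\item Concatenation is associative, and the empty word, which occurs for
$0$-morphisms, is its unit. So the multiproduct is preserved.
\item The functor $\sigma^*f$ gives the word
$w_{\sigma(1)}\cdots w_{\sigma(k)}$, which is the required block
permutation of $w_1\cdots w_k$. So the $\Sigma_k$-action is preserved.
\item For $k=1$ we recover the action of lax maps from
Section~\ref{secK}. So units are preserved.\qedhere
\end{enumerate}
\end{proof}

Theorems~\ref{pmult}, \ref{compare}, and~\ref{multi} together prove
Theorem~\ref{main}.

\section{Multilinear Functors without Unit Conditions}\label{secunit}

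The requirement $\theta_0=\id_0$ in Definition~\ref{lax} is part of the
definition of $\PP$ in \cite{EM09}, but it is not stated in the 2004
preprint of \cite{EM06}. In this section we show that it can be dropped,
along with every other condition on $0$.

Define $\PP'$ in the same way as $\PP$, but delete all the conditions in
Definitions~\ref{lax} and~\ref{klin} that mention $0$. The version in the
preprint consists of the multilinear functors of $\PP$ and all the
morphisms of $\PP'$ between them. It is closed under the operations of
$\PP'$ by Theorem~\ref{pmult}, so it suffices to treat $\PP'$. Let $\C_+$
be the permutative category obtained from $\C$ by adjoining a new strict
unit $z$ whose only morphism is its identity.

\begin{theorem}
$\PP'$ is a multicategory enriched over small categories, and
$\C\mapsto K(\C_+)$ is a simplicially enriched multifunctor from $\PP'$ to
symmetric spectra. The spectrum $K(\C_+)$ is connected to $\KSeg\C$ by a
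chain of stable equivalences, natural with respect to the strong maps of
Definition~\ref{lax}.
\end{theorem}

\begin{proof}
Extend a $k$-morphism $f$ of $\PP'$ to a functor $f_+$ on the
$(\C_i)_+$ by making it constant at $z$ whenever a variable is $z$. Take
the new components of the $\delta_i$, and of natural transformations, to
be identities. The axioms involving $z$ hold trivially. This identifies
$\PP'_k(\C_1,\dots,\C_k;\D)$ with the full subcategory of
$\PP_k((\C_1)_+,\dots,(\C_k)_+;\D_+)$ on the functors that carry
$\prod\C_i$ into $\D$. These subcategories contain the units and are closed
under multiproducts and permutations. The first two assertions therefore
follow from Theorems~\ref{pmult} and~\ref{multi}.

Let $\epsilon\colon\C_+\to\C$ be the strict map that is the identity on
$\C$ and sends $z$ to $0$. It is natural with respect to strong maps. By
Theorem~\ref{compare}, it suffices to show that $\KSeg\epsilon$ is a weak
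equivalence in every positive level. It is then an isomorphism on homotopy
groups, and hence a stable equivalence \cite[Theorem 3.1.11]{HSS}.

Summing in numerical order gives equivalences $\C^q\to\bC(S^1_q)$. The
simplicial operators of $S^1$ preserve order on the elements that they do
not send to the basepoint. So these equivalences form a simplicial functor
out of the bar construction on the monoid $(\C,\oplus)$, natural in strict
maps. In level $1$, it is thus enough to show that $B(G_+)\to BG$ is a weak
equivalence for each of the monoids $G=N_p\C$, where $G_+$ is $G$ with a
new unit adjoined. The nondegenerate $q$-simplices of $B(G_+)$ are exactly
the elements of $G^q$, and they have the same faces as in $BG$. Hence
$|B(G_+)|\to|BG|$ is the projection from the fat realization of $BG$ to its
ordinary realization. This projection is a homotopy equivalence for every
simplicial set \cite[Proposition A.1]{Segal}.

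Finally, for a finite based set $A$, the projections give a map
\[
N\bC(S^1\wedge A)\to\bigl(N\bC(S^1)\bigr)^{A^\circ},
\]
natural in strict maps. It is a weak equivalence because $e$ is an
equivalence in each simplicial degree. So $\epsilon$ induces a weak
equivalence at $S^1\wedge A$ for every $A$. Taking $A=S^{n-1}_q$ and
passing to diagonals gives the result in each level $n\ge1$.
\end{proof}

\end{document}
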